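# On Translation Invariance of Quasi-Free Minimizers for the Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational form of Bogoliubov's theory is usually restricted to translation-invariant quasi-free states. We show that this restriction is exact for a dilute three-dimensional gas with a fixed repulsive potential of positive type, up to any fixed fraction of the critical temperature. On every large torus, the minimizer among all quasi-free states is translation invariant and unique up to a phase. It follows that no quasi-free state attains the Lee–Huang–Yang energy. The restriction is not exact in general: for a class of finite-range potentials of positive type, a density wave has lower energy at strong coupling.

## 1. Introduction and Main Results

Bogoliubov's theory of 1947 describes an interacting Bose gas by a quadratic Hamiltonian [2], whose equilibrium states are quasi-free. The theory becomes a variational method if one keeps the full Hamiltonian and minimizes over such states. This approach was developed by Girardeau and Arnowitt [10], Robinson [18], and Critchley and Solomon [5].

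Erdős, Schlein and Yau evaluated a quasi-free trial state to second order in the dilute limit [7]. Napiórkowski, Reuvers and Solovej then analyzed the corresponding minimization problem, including positive temperature [14, 15]. The resulting energy lies above the Lee–Huang–Yang formula, which is known to be correct for the many-body problem [8, 19]. This is often summarized by saying that quasi-free states cannot produce that formula; see for instance the introduction of [3].

These analyses only admit translation-invariant states. The energy of a general quasi-free state, as considered in [1, 12], is not convex, so its minimizers need not share the symmetry of the Hamiltonian. For fermions both outcomes are known. Translation symmetry is broken in the Hartree–Fock electron gas [17], while it persists for the free vacuum of no-photon QED [11] and in certain regimes of BCS theory [6]. To our knowledge, neither outcome has been established for the condensed Bose gas in large volume with the potentials of [14]. We show that both occur.

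Let $V:\mathbb R^3\to\mathbb R$ be continuous and even, with
$$0\le V(x)\le C(1+|x|)^{-6},\qquad \hat V\ge0,\qquad v:=\hat V(0)>0. \tag{1}$$
On the torus $\Lambda=\mathbb R^3/L\mathbb Z^3$ we use the periodization of $V$ and denote it by the same letter. A quasi-free state $\omega$ is determined by
$$\varphi(x)=\omega(a_x),\qquad \gamma(x,y)=\omega(b_y^*b_x),\qquad \alpha(x,y)=\omega(b_xb_y),$$
where $b_x=a_x-\varphi(x)$. The states with finite particle number and kinetic energy form the set $\mathcal D_L$ of triples with
$$\varphi\in H^1(\Lambda),\quad \operatorname{Tr}(1-\Delta)\gamma<\infty,\quad \alpha^T=\alpha,\quad \begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1+\bar\gamma\end{pmatrix}\ge0,$$
see [1, 12]. Put $\rho_\gamma(x)=\gamma(x,x)$ and
$$D(F,G)=\iint V(x-y)F(x)G(y),\qquad X(k,l)=\operatorname{Re}\iint V(x-y)\overline{k(x,y)}\,l(x,y),$$
with $D(F)=D(F,F)$ and $X(k)=X(k,k)$. By Wick's rule, the free energy at temperature $T\ge0$ and chemical potential $\mu$ is
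$$\begin{aligned}\mathcal F_L(\omega)={}&\|\nabla\varphi\|_2^2-\mu\|\varphi\|_2^2+\operatorname{Tr}(-\Delta-\mu)\gamma-TS(\gamma,\alpha)+\tfrac12X(\varphi\otimes\varphi+\alpha)\\&+D(|\varphi|^2,\rho_\gamma)+X(\varphi\otimes\bar\varphi,\gamma)+\tfrac12D(\rho_\gamma)+\tfrac12X(\gamma),\end{aligned}\tag{2}$$
where $S$ is the von Neumann entropy. Let $F_L(T,\mu)$ be its infimum over $\mathcal D_L$. The canonical free energy $F_L^{\rm can}(T,\rho)$ is the infimum without the $\mu$-terms under the constraint $\|\varphi\|_2^2+\operatorname{Tr}\gamma=\rho L^3$.

We write $\int dp$ for $L^{-3}\sum_{p\in(2\pi/L)\mathbb Z^3}$ on the torus and for $(2\pi)^{-3}\int_{\mathbb R^3}dp$ in infinite volume. The Bogoliubov functional of [5, 14] is the translation-invariant, infinite-volume version of (2):
$$\begin{aligned}\mathcal F^{\rm Bog}(\gamma,\alpha,\rho_0)={}&\int\big(p^2\gamma-T\mathsf s(\gamma,\alpha)+\rho_0\hat V(\gamma+\alpha)\big)dp-\mu\rho+\frac v2\rho^2\\&+\frac12\iint\hat V(p-q)\big(\gamma(p)\gamma(q)+\alpha(p)\alpha(q)\big)\,dp\,dq .\end{aligned}\tag{3}$$
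Here $\rho_0\ge0$, $0\le\gamma\in L^1((1+p^2)dp)$, $\alpha$ is real with $\alpha^2\le\gamma(1+\gamma)$, and $\rho=\rho_0+\int\gamma\,dp$. The entropy density is
$$\mathsf s=(\beta+\tfrac12)\log(\beta+\tfrac12)-(\beta-\tfrac12)\log(\beta-\tfrac12),\qquad \beta=\sqrt{(\gamma+\tfrac12)^2-\alpha^2}.$$
We call the two infima $F^{\rm Bog}(T,\mu)$ and $F^{\rm Bog,can}(T,\rho)$. Finally, $\rho_c(T)=\zeta(3/2)(T/4\pi)^{3/2}$ is the critical density of the ideal gas.

**Theorem 1 (Translation invariance in the dilute gas).** *Assume (1) and let $0<\delta<1$. There are $\eta_0,c>0$, depending only on $V$ and $\delta$, with the following property. Let $0<\eta\le\eta_0$, $L\ge\eta^{-1/2}$ and $T\ge0$, and consider one of the following problems:*

*(a) the grand canonical problem with $\mu=\eta$ and $2v\rho_c(T)\le(1-\delta)\mu$;*

*(b) the canonical problem with $\rho=\eta$ and $\rho_c(T)\le(1-\delta)\rho$.*

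*Then there is a translation-invariant minimizer $\omega_*$ with $\varphi_*=\sqrt{\rho_0}$ and $\rho_0\ge c\eta$. It is unique up to the rotations $(\varphi,\gamma,\alpha)\mapsto(e^{i\vartheta}\varphi,\gamma,e^{2i\vartheta}\alpha)$. Moreover, with a suitable $\mu$ in case (b), every $\omega\in\mathcal D_L$ satisfies*
$$\mathcal F_L(\omega)-\mathcal F_L(\omega_*)\ge\frac12\int_\Lambda|\nabla\varphi|^2+c\int_\Lambda\min\big\{(|\varphi|^2-\rho_0)^2,\rho_0^2\big\}.\tag{4}$$

The potential need not be small. Since $\eta_0$ does not depend on $L$, we can take the thermodynamic limit. Let $a$ be the scattering length of $V$, and recall that $v>8\pi a$.

**Corollary 2 (The quasi-free energy).**

1. *In cases (a) and (b), respectively, $L^{-3}F_L\to F^{\rm Bog}$ and $L^{-3}F_L^{\rm can}\to F^{\rm Bog,can}$ as $L\to\infty$.*
2. *As $\rho\to0$,*
$$\lim_{L\to\infty}L^{-3}F_L^{\rm can}(0,\rho)=4\pi a\rho^2+8\sqrt{8\pi}\;\Phi\Big(\frac v{8\pi a}-1\Big)(\rho a)^{5/2}+o(\rho^{5/2}),$$
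*where*
$$\Phi(t)=\int_0^\infty\sqrt y\,\Big(\sqrt{(y+2t)(y+2+2t)}-y-1-2t+\frac1{2y}\Big)dy .$$
*The coefficient of $(\rho a)^{5/2}$ is strictly larger than the Lee–Huang–Yang value $512\sqrt\pi/15$.*

The function $\Phi$ is the one in the upper bound of [7], and the expansion among translation-invariant states is contained in [15]. The new statement is that no other quasi-free state does better.

Assumption (1) alone does not imply translation invariance, although $\hat V\ge0$ makes the minimizer among coherent states constant.

**Theorem 3 (Symmetry breaking at strong coupling).** *In addition to (1), let $V$ be radial and $C^1$, and let $\{V>0\}$ be a ball. There is $\mu_1$ such that for each $\mu>\mu_1$ there are $c,\lambda_1>0$ with the following property. For the potential $\lambda V$ with $\lambda\ge\lambda_1$,*
$$\limsup_{L\to\infty}L^{-3}F_L(0,\mu)\le F^{\rm Bog}(0,\mu)-c\lambda^{-1/2}.$$
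*For large $L$, every translation-invariant state in $\mathcal D_L$ has energy at least $F_L(0,\mu)+c\lambda^{-1/2}L^3$.*

An example is the convolution of a smooth radial bump function with itself.

The difficulty in Theorem 1 is that slow variations of the phase of $\varphi$ cost arbitrarily little energy per volume. We can therefore afford no error proportional to $L^3$, however small. For given $\varphi$, we replace the convex terms in (2) by tangents that follow the amplitude and phase of $\varphi$. The tangents are chosen so that the resulting quadratic Hamiltonian has a gap everywhere, even at zeros of $\varphi$. The gap gives a convergent expansion of its free energy, which we compare with a local density approximation. Every error is a small multiple of $\|\nabla\varphi\|_2^2$. Gradient expansions of this general kind are familiar from the derivation of Ginzburg–Landau theory [9].

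For Theorem 3, strong coupling reduces the problem to an effective three-body energy. One of its pair marginals is discontinuous, and this makes the constant density unstable.

## 2. Preliminaries

In Sections 2–4 we work under the assumptions of Theorem 1, with $\eta_0$ sufficiently small. Constants $c,C>0$ depend only on $V$ and $\delta$. Since $T\le C\eta^{2/3}$,
$$\epsilon:=\eta^{1/2}+T\eta^{-1/2}\le C\eta^{1/6}.$$
The Bose function $n(E)=(e^{E/T}-1)^{-1}$ satisfies $n\le T/E$ and $|n'|\le T/E^2$. It is zero if $T=0$.

On $\Lambda$, $|x|$ is the distance to the origin. The periodized potential then obeys the decay bound in (1) uniformly in $L$, so that
$$\iint V(x-y)|F(x)-F(y)|^2\le C\|\nabla F\|_2^2 .\tag{5}$$
Comparison with integrals and Poisson summation give, for $m\ge c\sqrt\eta$ and $t>0$,
$$\int\frac{dp}{(p^2+m^2)^2}\le\frac Cm,\qquad \int_{|p|\le1}\frac{dp}{p^2+\eta}\le C,\qquad \int e^{-tp^2}dp\le(4\pi t)^{-3/2}+CL^{-3}.\tag{6}$$

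The free energy functional of a quadratic Hamiltonian is
$$\mathcal Q_{h,B}(\gamma,\alpha)=\operatorname{Tr}(h\gamma)+\operatorname{Re}\iint\bar B\alpha-TS(\gamma,\alpha).$$
We use standard facts on Bogoliubov diagonalization; see [13]. Suppose that $h$ and $B$ are real even Fourier multipliers, with $h-p^2$ bounded, $B$ square summable and $\inf(h-|B|)>0$. Put $E=\sqrt{h^2-B^2}$. The unique minimizer of $\mathcal Q_{h,B}$ is the Gibbs state, or the ground state if $T=0$. It is translation invariant, with
$$\hat\gamma=n(E)+\frac{h-E}{2E}\big(1+2n(E)\big),\qquad \hat\alpha=-\frac B{2E}\big(1+2n(E)\big),\tag{7}$$
and
$$L^{-3}\min\mathcal Q_{h,B}=\int\Big(\frac{E-h}2+T\log(1-e^{-E/T})\Big)dp.\tag{8}$$

Without translation invariance we use the following form of the Matsubara formula. Below, $T\sum_\nu$ runs over $\nu\in2\pi T\mathbb Z$ and means $\int_{\mathbb R}d\nu/2\pi$ if $T=0$. We write $\sigma_3=\operatorname{diag}(1,-1)$.

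**Lemma 4 (Determinant formula).** *On a finite-dimensional one-particle space, let $h$ and $h'>0$ be real symmetric and let $B$ be symmetric. If $\mathcal A=\left(\begin{smallmatrix}h&B\\ \bar B&h\end{smallmatrix}\right)>0$, then*
$$\min\mathcal Q_{h,B}=\min\mathcal Q_{h',0}+\frac12\operatorname{Tr}(h'-h)+\frac T2\sum_\nu\log\frac{\det(\mathcal A+i\nu\sigma_3)}{\det(h'+i\nu\sigma_3)} .$$

*Proof.* The eigenvalues of $\sigma_3\mathcal A$ are $\pm E_j$ with $E_j>0$. The quadratic Hamiltonian is unitarily equivalent to $\sum_jE_j(b_j^*b_j+\frac12)-\frac12\operatorname{Tr}h$. Hence
$$\min\mathcal Q_{h,B}=T\sum_j\log\big(2\sinh(E_j/2T)\big)-\tfrac12\operatorname{Tr}h,\qquad \det(\mathcal A+i\nu\sigma_3)=\prod_j(E_j^2+\nu^2).$$
The product formula for $\sinh$ gives the claim. The case $T=0$ follows by taking the limit. ∎

**Lemma 5 (Freezing a product).** *Let $\mathsf F_1,\dots,\mathsf F_\ell$ be $2\times2$ matrix functions on $\Lambda$ with $\|\mathsf F_j(x)\|\le1$ and $\|\nabla\mathsf F_j\|_2\le A$. For constant matrices $G_j$ and vectors $y_j\in\mathbb R^3$, set*
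$$I(t)=\int_\Lambda\operatorname{tr}\prod_{j=1}^\ell\mathsf F_j(x+ty_j)G_j\,dx .$$
*Then $|I(1)+I(-1)-2I(0)|\le4\ell^2A^2\max_j|y_j|^2\prod_j\|G_j\|$.*

*Proof.* By mollification we may assume that the $\mathsf F_j$ are smooth. In each term of $I''$ where both derivatives fall on the same factor, integrate by parts once in $x$. This leaves $2\ell(\ell-1)$ terms, each with two first derivatives. The Cauchy–Schwarz inequality bounds $\sup|I''|$ by the stated quantity. ∎

## 3. Homogeneous Problem

We first construct the candidate $\omega_*$. For $\rho_0>0$ and real even functions $\gamma,f$ on $\Lambda$, define
$$g=\int Vf,\qquad \mu=g\rho_0+v\gamma(0)+\int V\gamma,\tag{9}$$
$$h(p)=p^2-\mu+v(\rho_0+\gamma(0))+\widehat{V(\rho_0+\gamma)}(p),\qquad B(p)=\rho_0\widehat{Vf}(p).\tag{10}$$
With $\alpha=\rho_0(f-1)$, equation (9) expresses stationarity in $\rho_0$, while $h$ and $B$ are the derivatives of the energy in $\gamma$ and $\alpha$.

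The essential property is that $h\pm B$ stays away from zero. This gap was observed in [4, 10]. At $T=0$ it is proved and used to bound the minimizers of (3) in [16]. We need a quantitative version.

**Theorem 6 (A self-consistent state).** *There are $\rho_0\in[c\eta,C\eta]$ and real even continuous functions $\gamma_*,f$ such that $\gamma_*$ and $\alpha_*=\rho_0(f-1)$ solve (7), (9) and (10). They have the prescribed $\mu$ in case (a), and $\rho_0+\gamma_*(0)=\rho$ in case (b). Moreover,*
$$\|\gamma_*\|_\infty\le\rho_c+\eta^{13/12},\quad -\eta^{1/12}\le f\le1+\eta^{1/12},\quad c\le g\le v-c,\quad h-|B|\ge c(p^2+\eta).$$
*With $R=(-\Delta+\eta)^{-1}$,*
$$f+\tfrac12R(Vf)=1+r,\qquad\|r\|_\infty\le C\epsilon .\tag{11}$$

*Proof.* Step 1: Define $JF=\frac12(-\Delta+\eta+\frac12V)^{-1}(VF)$. By the maximum principle, $J$ preserves positivity and $J1\le1$. Thus $J$ is a contraction on $C(\Lambda)$, and $1-J$ is the inverse of $1+\frac12RV$. The function $f_0=1-J1$ takes values in $[0,1]$.

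For a fixed nonnegative bump function $F$ at the origin,
$$\int V(1-f_0)=\tfrac12\big\langle V,(-\Delta+\eta+\tfrac12V)^{-1}V\big\rangle\ge\frac{\langle V,F\rangle^2}{2\langle F,(-\Delta+\eta+\frac12V)F\rangle}\ge c .$$
Also, $1-f_0=\frac12R(Vf_0)$, and $\|RV\|_\infty\le C$ by (6). This gives $v-\int Vf_0\le C\int Vf_0$. Together, these bounds show that $c\le\int Vf_0\le v-c$.

Step 2: Let $\mathcal C$ be the closed convex set of real even pairs $(\gamma,f)\in C(\Lambda)^2$ with
$$\|\gamma\|_\infty\le\rho_c+\eta^{13/12},\qquad\|f-f_0\|_\infty\le\eta^{1/12}.$$
On $\mathcal C$ we have $c\le g\le v-c$. In case (a), determine $\rho_0$ from (9). In case (b), put $\rho_0=\rho-\gamma(0)$ and determine $\mu$ from (9). The assumption on $T$ gives $c\eta\le\rho_0\le C\eta$ in both cases.

Eliminating $\mu$ from (10), we find
$$h(p)=p^2+(2v-g)\rho_0-\int V(x)(\rho_0+\gamma(x))(1-\cos p\cdot x)\,dx.\tag{12}$$
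The integral is bounded in absolute value by $C\eta\min\{p^2,1\}$, and $|B|\le\rho_0(g+C\eta^{1/12})$. Therefore
$$E\ge h-|B|\ge(1-C\eta)p^2+c\eta,\qquad |E-p^2|\le C\eta .$$

Define $\gamma'$ by the first formula in (7), and define $r$ by
$$\hat r=\widehat{Vf}\,\Big(\frac1{2(p^2+\eta)}-\frac{1+2n(E)}{2E}\Big).$$
Since $h-E\le B^2/h$,
$$0\le\hat\gamma'\le n\big((1-C\eta)p^2+c\eta\big)+\frac{C\eta(\eta+T)}{(p^2+\eta)^2},\qquad|\hat r|\le\frac{C(\eta+T)}{(p^2+\eta)^2}.\tag{13}$$
Expand $n$ in a geometric series and use (6). This gives $\|\gamma'\|_\infty\le\rho_c+C\epsilon\eta$ and $\|r\|_\infty\le C\epsilon$.

Step 3: By these bounds, $(\gamma,f)\mapsto(\gamma',f_0+(1-J)r)$ maps $\mathcal C$ into itself. The map is continuous and has relatively compact image, because the Fourier coefficients in (13) depend continuously on $(\gamma,f)$ and have fixed summable majorants.

Schauder's theorem gives a fixed point. There $f=(1-J)(1+r)$, which is (11). By the definition of $r$, equation (11) is the second formula in (7) for $\alpha_*=\rho_0(f-1)$. ∎

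We set $\omega_*=(\sqrt{\rho_0},\gamma_*(x-y),\alpha_*(x-y))$. Since $\int B^2dp\le C\eta^2$, formula (7) shows that for fixed $\eta$ and $T$,
$$\sup_L\int\big((1+p^2)\hat\gamma_*+|\hat\alpha_*|\big)dp<\infty.\tag{14}$$
In particular, $\omega_*\in\mathcal D_L$.

Next we let the amplitude of the condensate vary. Put
$$\theta=(g/v)^{2/3},\qquad M=\max\{2,\mu/(g\rho_0)\},\qquad Z=2M\le C .$$
The choice of $\theta$ ensures that
$$\theta v-g\ge c,\qquad g-\theta^2v\ge c.\tag{15}$$
For $0\le t\le Z$, let $h_t=h+(t-1)\rho_0((1-\theta)v+\hat V)$. By (12),
$$h_t(p)=p^2+\rho_0\big(\theta v-g+t(2-\theta)v\big)-\int V(t\rho_0+\gamma_*)(1-\cos p\cdot x)\,dx.\tag{16}$$
The first inequality in (15) gives $h_t-t|B|\ge c(p^2+\eta)$, including at $t=0$.

Let $\Omega(t)=L^{-3}\min\mathcal Q_{h_t,tB}$ and
$$W(t)=g\rho_0^2t^2-\mu\rho_0t-\frac{\rho_0^2t^2}2\int Vf^2-\frac12\int V\gamma_*^2-\frac v2\big(\gamma_*(0)+\theta\rho_0(1-t)\big)^2+\Omega(t).$$
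The second inequality in (15) makes this function convex.

**Lemma 7 (Local free energy).** *For $0\le t\le Z$, we have $W(t)\ge W(1)+c\rho_0^2(t-1)^2$.*

*Proof.* Differentiating (8) and using (7) gives
$$\Omega'(1)=\rho_0\Big((1-\theta)v\gamma_*(0)+\int V\gamma_*\Big)+\rho_0^2\int Vf(f-1).$$
Hence $W'(1)=\rho_0(g\rho_0+v\gamma_*(0)+\int V\gamma_*-\mu)$, which vanishes by (9).

Write $d=p^2+\eta$ and $E_t=(h_t^2-t^2B^2)^{1/2}$, and let dots denote derivatives in $t$. Both $h_t$ and $E_t$ equal $d+O(\eta)$ and are at least $cd$. From $E_t\dot E_t=h_t\dot h_t-tB^2$ and $\dot h_t=O(\eta)$ we obtain
$$\dot E_t=\dot h_t+O(\eta^2/d),\qquad \ddot E_t=\frac{\dot h_t^2-\dot E_t^2-B^2}{E_t}=-\frac{B^2}d+O(\eta^3/d^2).$$
The thermal contribution $n(E_t)\ddot E_t+n'(E_t)\dot E_t^2$ is $O(T\eta^2/d^2)$. By (6) and (11),
$$\Omega''(t)=-\int\frac{B^2}{2d}\,dp+O(\epsilon\eta^2)=-\rho_0^2\int Vf(1-f)+O(\epsilon\eta^2).$$
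Thus $W''=\rho_0^2(g-\theta^2v+O(\epsilon))\ge c\rho_0^2$. ∎

## 4. Local Density Bound

We now replace the number $t$ by a complex field. For a function $F$, put
$$F^\sharp(x,y)=\tfrac12\big(F(x)+F(y)\big),\qquad K[F]=\rho_0\Big((1-\theta)\,V*F+\tfrac12(F\mathsf V+\mathsf VF)\Big).$$
Here $\mathsf V$ is convolution with $V$, while $F$ and $V*F$ act by multiplication. For $\zeta\in H^1(\Lambda;\mathbb C)$ with $z:=|\zeta|\le Z$, define
$$h_\zeta=h+K[z-1],\qquad B_\zeta(x,y)=\rho_0(Vf)(x-y)\,\zeta^\sharp(x,y).$$
For constant $\zeta$ we recover $h_z$ and $\zeta B$, so the minimal free energy is $L^3\Omega(z)$.

**Theorem 8 (Local density bound).** *For all such $\zeta$ and all admissible $(\gamma,\alpha)$,*
$$\mathcal Q_{h_\zeta,B_\zeta}(\gamma,\alpha)\ge\int_\Lambda\Omega(z(x))\,dx-C\epsilon\eta\|\nabla\zeta\|_2^2 .$$

*Proof.* We expand around the pair $(h_Z,0)$ and compare each term with its local version.

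Step 1: Let $\tau_u$ be translation by $u$. Then
$$\begin{pmatrix}h_\zeta&B_\zeta\\ \bar B_\zeta&h_\zeta\end{pmatrix}=h_Z-\mathcal K,$$
where
$$\mathcal K=\rho_0\int V(u)\Big((1-\theta)\tau_u(Z-z)\tau_{-u}+\tfrac12\tau_u\mathsf M_u+\tfrac12\mathsf M_u\tau_{-u}\Big)du,\qquad \mathsf M_u=\begin{pmatrix}Z-z&-f(u)\zeta\\-f(u)\bar\zeta&Z-z\end{pmatrix}.$$
Pointwise, $\|\mathsf M_u\|=Z-z+|f(u)|z\le Z(1+\eta^{1/12})$. After normalizing the three terms, we can write
$$\mathcal K=\int\tau_u\,\mathsf F_{u,u'}\,\tau_{-u'}\,d\Theta(u,u').\tag{17}$$
The matrix $\mathsf F_{u,u'}(x)$ depends on $x$ only through $\zeta(x)$. It has norm at most $1$ and gradient at most $C|\nabla\zeta|$.

The measure $\Theta$ is positive, and both $\Theta$ and $\mathsf F$ are invariant under $(u,u')\mapsto(-u,-u')$. The second moments of $\Theta$ are at most $C\eta$, and its mass is
$$|\Theta|=\rho_0Zv(2-\theta+\eta^{1/12}).$$
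Put $U=h_Z(0)\in[c\eta,C\eta]$. By (15) and (16),
$$\|\mathcal K\|\le|\Theta|\le(1-c)U,\qquad h_Z\ge U+p^2/2.$$

Step 2: Let $G_\nu$ be the convolution kernel of $(h_Z+i\nu)^{-1}$, and put
$$\mathcal G_\nu=(h_Z+i\nu\sigma_3)^{-1}=\operatorname{diag}(G_\nu,\bar G_\nu),\qquad m=\operatorname{Re}\sqrt{U+i\nu}.$$
Note that $\max\{U,|\nu|/2\}\le m^2\le U+|\nu|$. We claim that, for a constant $q<1$,
$$|\Theta|\,\|G_\nu\|_1\le\frac{qU}{m^2},\qquad\||x|^2G_\nu\|_1\le\frac C{\eta m^2},\qquad\|G_\nu\|_2^2\le\frac Cm.\tag{18}$$
The last bound follows from (6).

For the other two, use the norm $\|F\|_w=\|(1+\sqrt\eta|x|)^2F\|_1$, which is submultiplicative under convolution. Let $Y$ be the periodization of $e^{-\sqrt{U+i\nu}|x|}/(4\pi|x|)$. Then
$$\|Y\|_1\le m^{-2},\qquad\|Y\|_w\le Cm^{-2},\qquad\|\nabla Y\|_w\le C\eta^{-1/2}.$$
The gradient bound for $|u|\le\eta^{-1/2}$ and the triangle inequality for larger $|u|$ give
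$$\|(1-\tau_u)Y\|_w\le C(\eta^{-1/2}|u|+|u|^2).$$

By (16), $h_Z=-\Delta+U-\Sigma$ with $\Sigma=\int V(u)(Z\rho_0+\gamma_*(u))(1-\tau_u)\,du$. It follows that $\|\Sigma Y\|_w\le C\sqrt\eta$. The Neumann series $G_\nu=\sum_{j\ge0}Y*(\Sigma Y)^{*j}$ now yields
$$\|G_\nu\|_1\le(1+C\sqrt\eta)m^{-2},\qquad\|G_\nu\|_w\le Cm^{-2}.$$
This proves (18). We also note that
$$T\sum_\nu m^{-3}\le C(T\eta^{-3/2}+\eta^{-1/2})=C\epsilon/\eta.\tag{19}$$

Step 3: Let $P$ project onto momenta $|p|\le\kappa$. Subadditivity of the entropy and the Gibbs principle for the remaining modes give
$$S(\gamma,\alpha)\le S(P\gamma P,P\alpha P)+\operatorname{Tr}\big(-\Delta(1-P)\gamma\big)-\sum_{|p|>\kappa}\log(1-e^{-p^2}).$$
The last two terms vanish as $\kappa\to\infty$, and the energy of $(P\gamma P,P\alpha P)$ converges to that of $(\gamma,\alpha)$. It therefore suffices to bound the limit of the minimum on $\operatorname{Ran}P$.

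Apply Lemma 4 with $h'=h_Z$ and expand $\log\det(1-\mathcal G_\nu P\mathcal KP)$. Write $K=K[Z-z]$, $e_p=h_Z(p)$ and $n_p=n(e_p)$. We carry out the $\nu$-sums in the first two orders and then let $\kappa\to\infty$. The result is
$$\mathcal Q_{h_\zeta,B_\zeta}(\gamma,\alpha)\ge\sum_{\ell\ge0}\mathcal T_\ell[\zeta],$$
where
$$\begin{aligned}\mathcal T_0&=T\operatorname{Tr}\log(1-e^{-h_Z/T}),\qquad\mathcal T_1=-\operatorname{Tr}\big(n(h_Z)K\big),\\ \mathcal T_2&=-\frac12\sum_{p,p'}\Big(\frac{n_p-n_{p'}}{e_{p'}-e_p}|K_{pp'}|^2+\frac{1+n_p+n_{p'}}{e_p+e_{p'}}|(B_\zeta)_{pp'}|^2\Big),\\ \mathcal T_\ell&=-\frac T{2\ell}\sum_\nu\operatorname{Re}\operatorname{Tr}(\mathcal G_\nu\mathcal K)^\ell\qquad(\ell\ge3).\end{aligned}$$
The first quotient in $\mathcal T_2$ means $-n'(e_p)$ if $e_p=e_{p'}$.

The limit in $\mathcal T_2$ is monotone. For $\ell\ge3$ it is justified by dominated convergence. Indeed, $\mathcal G_\nu P\mathcal KP$ converges in Hilbert–Schmidt norm, and (18) bounds the traces by $CL^3q^\ell\eta^3m^{-3}$.

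For constant $\zeta$, the finite-dimensional minima are partial sums of (8), so the series equals $L^3\Omega(z)$. Define
$$\mathcal T_\ell^{\rm loc}=L^{-3}\int_\Lambda\mathcal T_\ell[\zeta(x)]\,dx,$$
where $\zeta(x)$ is regarded as a constant field. Then $\sum_\ell\mathcal T_\ell^{\rm loc}=\int\Omega(z)$. Since $\mathcal T_0$ is constant and $\mathcal T_1$ is a multiple of $\int(Z-z)$, both equal their local versions.

Step 4: Put $\omega_1(p)=|n'(e_p)|$ and $\omega_2(p)=(1+2n_p)/(2e_p)$. Because $|n'|$ is convex and $n$ is decreasing, the two quotients in $\mathcal T_2$ are at most $\frac12(\omega_i(p)+\omega_i(p'))$ for $i=1,2$, respectively. Equality holds if $p=p'$. Inserting the matrix elements gives
$$\mathcal T_2\ge-\frac12\int\Big(\Pi_1(k)|\widehat{(Z-z)}(k)|^2+\Pi_2(k)|\hat\zeta(k)|^2\Big)dk,$$
where
$$\begin{aligned}\Pi_1(k)&=\rho_0^2\int\omega_1(p)\Big((1-\theta)\hat V(k)+\tfrac12\hat V(p)+\tfrac12\hat V(p-k)\Big)^2dp,\\ \Pi_2(k)&=\frac14\int\omega_2(p)\big(B(p)+B(p-k)\big)^2dp.\end{aligned}$$
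Replacing $\Pi_i(k)$ by $\Pi_i(0)$ in this lower bound gives exactly $\mathcal T_2^{\rm loc}$.

Extend $B$ to $\mathbb R^3$ by taking its Fourier integral over $[-L/2,L/2]^3$. Both $\Pi_i$ are then even $C^2$ functions. By (1), the derivatives of $\rho_0\hat V$ and $B$ up to second order are bounded by $C\eta$. By Parseval's identity, those of $B(\cdot-k)$ are also bounded by $C\eta$ in $L^2(dp)$.

From (6), $\int\omega_1\,dp\le C$ and $\int_{|p|\le1}\omega_2\,dp\le C$. Also, $\omega_2\le C$ for $|p|\ge1$. Hence $|\nabla^2\Pi_i|\le C\eta^2$, and evenness gives $|\Pi_i(k)-\Pi_i(0)|\le C\eta^2k^2$. Since $|\nabla z|\le|\nabla\zeta|$,
$$\mathcal T_2\ge\mathcal T_2^{\rm loc}-C\eta^2\|\nabla\zeta\|_2^2 .$$

Step 5: Let $\ell\ge3$. By (17),
$$\operatorname{Tr}(\mathcal G_\nu\mathcal K)^\ell=\int\prod_jd\Theta(u_j,u_j')\int dy_2\cdots dy_\ell\int_\Lambda dx\;\operatorname{tr}\prod_j\mathsf F_{u_j,u_j'}(x+y_j)\,\mathcal G_\nu(\xi_j).$$
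Here $y_1=0$, the other $y_j$ range over $[-L/2,L/2]^3$, and $\xi_j=y_j+u_j'-y_{j+1}-u_{j+1}$ with cyclic indices.

The innermost integral is $I(1)$ from Lemma 5. Replacing it by $I(0)$ produces the local version. Reflecting all $y_j,u_j,u_j'$ shows that $I(1)$ and $I(-1)$ give the same total integral. We can thus apply Lemma 5, using
$$\max_j|y_j|^2\le3\ell\sum_j\big(|\xi_j|^2+|u_j|^2+|u_j'|^2\big).$$

For fixed $u_j,u_j'$, the $y$-integral is a value of a convolution of $\ell$ copies of $|G_\nu|$, at most one of which carries the weight $|x|^2$. Estimate two unweighted factors in $L^2$ and all others in $L^1$. By (18), the trace differs from its local version by at most
$$C\ell^4q^\ell\eta^2m^{-3}\|\nabla\zeta\|_2^2 .$$
Summing over $\ell$ and using (19) completes the proof. ∎

## 5. Density Waves

In this section $V$ is as in Theorem 3, $\mathbb B=\{V>0\}$ and $T=0$. At strong coupling, $\varphi\otimes\varphi+\alpha$ must nearly vanish for $x-y\in\mathbb B$. This leads to the constant
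$$e_3=\min\big\{\langle\chi,(v+\mathsf V)\chi\rangle:\ \chi\in L^2(\mathbb R^3),\ \chi=1\text{ on }\mathbb B\big\}>0 .$$
Since $v\le v+\mathsf V\le2v$, there is a unique minimizer $\chi_*$, and it is real and radial. Its Euler–Lagrange equation says that $\xi_*:=(v+\mathsf V)\chi_*$ vanishes outside $\mathbb B$. Thus
$$\xi_*=\mathbb 1_{\mathbb B}\,(v+V*\chi_*),\qquad e_3=\int\xi_*=\langle\xi_*,(v+\mathsf V)^{-1}\xi_*\rangle.\tag{20}$$

For real even $\chi\in L^2$ and $k\in\mathbb R^3$, define
$$\begin{aligned}Q_\chi(x,y)&=\tfrac12V(x-y)\big(\chi(x)+\chi(y)\big)^2,\\ \mathcal E(\chi,k)&=\iint Q_\chi(x,y)\Big(1+\frac{\cos k\cdot x+\cos k\cdot y+\cos k\cdot(x-y)}8\Big)dx\,dy.\end{aligned}$$

**Lemma 9 (Instability of the three-body energy).** *There are $k\ne0$ and a real even $\chi\in C_c^\infty$ with $\chi=1$ on $\mathbb B$ such that $\mathcal E(\chi,k)<e_3$.*

*Proof.* The function $v+V*\chi_*$ is radial and $C^1$. Suppose that it vanishes on $\partial\mathbb B$. Then $\xi_*\in H^1$, and hence $\chi_*\in H^1$. Since $\nabla\chi_*=0$ in $\mathbb B$ and $\nabla\xi_*=0$ outside,
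$$v\|\nabla\chi_*\|_2^2\le\langle\nabla\chi_*,\nabla\xi_*\rangle=0,$$
which is impossible. Therefore $\xi_*^2$ has a jump across $\partial\mathbb B$.

We have $\mathcal E(\chi_*,k)=e_3+\hat q(k)/8$, where $q$ is the sum of the marginals of $Q_{\chi_*}$ in $x$, $y$ and $x-y$. Explicitly,
$$q=\frac{\xi_*^2-(V*\chi_*)^2}v+V*\chi_*^2+V\big(\|\chi_*\|_2^2+\chi_* *\chi_*\big).$$
This function is even, bounded and integrable, and it differs from $\xi_*^2/v$ by a continuous function.

If $\hat q\ge0$, boundedness of $q$ would imply $\hat q\in L^1$. Then $q$ would have a continuous representative, contradicting the jump. So $\hat q(k)<0$ for some $k$, and $k\ne0$ because $\hat q(0)=3e_3$. Finally, approximate $\chi_*$ in $L^2$ by functions $\chi$ of the required form. ∎

**Lemma 10 (Lower bound for homogeneous states).** *Let $0<e<e_3$ and $\mu>0$. For the potential $\lambda V$ with $\lambda$ large,*
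$$F^{\rm Bog}(0,\mu)\ge-\frac{2\mu^{3/2}}{\sqrt{27e\lambda}}-\frac{\mu^2}{2v\lambda}.$$
*For large $L$, the same bound holds for $L^{-3}\mathcal F_L(\omega)$ if $\omega\in\mathcal D_L$ is translation invariant.*

*Proof.* We treat both settings together. Write $\alpha$ for the pairing function in position space and $\hat\gamma,\hat\alpha$ for the functions in momentum space. After a phase rotation, $\varphi=\sqrt{\rho_0}$. Put
$$A^2=\int V|\rho_0+\alpha|^2,\qquad I=\int(v+\hat V)\hat\gamma\,dp .$$
In (2), drop the kinetic energy and $X(\gamma)$, and use $-\mu\rho_\gamma+\frac12\lambda v\rho_\gamma^2\ge-\mu^2/(2v\lambda)$. The energy density is then at least
$$-\mu\rho_0+\lambda\big(\tfrac12A^2+\rho_0I\big)-\frac{\mu^2}{2v\lambda}.$$

Fix $e<e'<e_3$. By (20), there is a real even $\xi\in C_c^\infty(\mathbb B)$ such that $\sigma=\hat\xi/(v+\hat V)$ satisfies
$$2\int\xi-\int\hat\xi\sigma\,dp>e'.$$
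This inequality also holds on large tori. Positivity of the state gives, for $t\ge0$,
$$\hat\gamma(p)+2t\sigma(p)\operatorname{Re}\hat\alpha(p)+t^2\sigma(p)^2\big(1+\hat\gamma(-p)\big)\ge0 .$$
On the domain of (3), the same holds with $\hat\gamma(p)$ in the last term.

Multiply by $v+\hat V$ and integrate. Since $V\ge c$ on the support of $\xi$, we have $|\int\xi(\rho_0+\alpha)|\le CA$. For $0\le t\le\rho_0$ we obtain
$$(1+Ct^2)I\ge e't\rho_0-CtA .$$
Choose $t=\min\{\rho_0,t_0\}$ with a small constant $t_0$. Completing the square in $A$ gives
$$\tfrac12A^2+\rho_0I\ge e\rho_0^2\min\{\rho_0,t_0\}.$$
For $\rho_0\ge t_0$ and large $\lambda$, the quantity $-\mu\rho_0+\lambda et_0\rho_0^2$ is nonnegative. For $\rho_0\le t_0$, minimizing $-\mu\rho_0+\lambda e\rho_0^3$ gives the claim. ∎

## 6. Conclusion

We can now prove the main results.

*Proof of Theorem 1.* Let $\omega=(\varphi,\gamma,\alpha)\in\mathcal D_L$, and let $\mu$ be given by (9).

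Step 1: We first truncate large values of $\varphi$. Put
$$s=|\varphi|^2/\rho_0,\qquad\psi=\min\{1,M/s\}\,\varphi,\qquad\varphi_2=\varphi-\psi,\qquad\Gamma=\varphi\otimes\bar\varphi-\varphi_2\otimes\bar\varphi_2 .$$
Then $\Gamma(x,x)=\rho_0z(x)$, where $z=s$ for $s\le M$ and $z=2M-M^2/s$ for $s\ge M$. In particular, $0\le z\le\min\{s,Z\}$.

Let $\zeta=z\varphi^2/|\varphi|^2$, with $\zeta=0$ where $\varphi=0$. This is a Lipschitz function of $\varphi/\sqrt{\rho_0}$, so
$$\eta\|\nabla\zeta\|_2^2\le C\|\nabla\varphi\|_2^2.\tag{21}$$
Likewise, $\psi$, $\varphi_2$ and $z\varphi$ are $C$-Lipschitz functions of $\varphi$.

Write $[F]=F(y)-F(x)$ and $\Psi=\rho_0z^\sharp-\Gamma$. We claim that
$$|\operatorname{Re}\Psi|\le C|[\varphi]|^2,\qquad|\Psi|\le C\sqrt\eta\,|[\varphi]|.\tag{22}$$
The first bound follows from $2\operatorname{Re}\Psi=|[\varphi]|^2-|[\varphi_2]|^2$. For the second, use
$$\Gamma(x,y)-\Gamma(x,x)=\psi(x)\overline{[\varphi]}+\varphi_2(x)\overline{[\psi]}$$
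and the same identity with $x$ and $y$ exchanged. Since $|\psi|\le\sqrt{M\rho_0}$, it remains to show that $|\varphi(x)|\,|[\psi]|\le C\sqrt\eta\,|[\varphi]|$.

This is immediate if $|[\varphi]|\ge|\varphi(x)|/2$. Otherwise, the segment from $\varphi(x)$ to $\varphi(y)$ stays at distance at least $|\varphi(x)|/2$ from zero. The derivative of $\varphi\mapsto\psi$ has norm at most $\sqrt{M\rho_0}/|\varphi|$, which gives the bound and proves (22).

Step 2: Since $V\ge0$ and $|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y)$, the contribution of $\varphi_2$ to the two mixed terms in (2) is nonnegative. Hence
$$D(|\varphi|^2,\rho_\gamma)+X(\varphi\otimes\bar\varphi,\gamma)\ge D(\rho_0z,\rho_\gamma)+X(\Gamma,\gamma).$$
Both $D$ and $X$ are nonnegative quadratic forms. We bound $D(\rho_\gamma)$, $X(\gamma)$ and $X(\varphi\otimes\varphi+\alpha)$ from below by their tangents at, respectively,
$$\tilde\rho=\gamma_*(0)+\theta\rho_0(1-z),\qquad\tilde\gamma=\gamma_*(x-y)+\Psi,\qquad\tilde A=\rho_0f(x-y)\,\zeta^\sharp .$$
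The terms that contain $\gamma$ or $\alpha$ then add up to $\mathcal Q_{h_\zeta,B_\zeta}$, and we get
$$\begin{aligned}\mathcal F_L(\omega)\ge{}&\|\nabla\varphi\|_2^2-\mu\rho_0\int s+X(\tilde A,\varphi\otimes\varphi)\\&-\tfrac12X(\tilde A)-\tfrac12X(\tilde\gamma)-\tfrac12D(\tilde\rho)+\mathcal Q_{h_\zeta,B_\zeta}(\gamma,\alpha).\end{aligned}\tag{23}$$
For $\omega=\omega_*$ we have $\zeta=1$, and (23) is an equality. Thus $\mathcal F_L(\omega_*)=L^3W(1)$.

Step 3: The Cauchy–Schwarz inequality gives
$$D(\tilde\rho)\le v\int\tilde\rho^2,\qquad X(\tilde A)\le\rho_0^2\int Vf^2\int z^2 .$$
By (5), (22) and $\|\gamma_*\|_\infty\le C\eta$,
$$X(\tilde\gamma)\le L^3\int V\gamma_*^2+C\eta\|\nabla\varphi\|_2^2 .$$
Using $\bar\zeta\varphi=z\bar\varphi$ and the evenness of $Vf$, we also find
$$\begin{aligned}X(\tilde A,\varphi\otimes\varphi)&=g\rho_0^2\int zs-\frac{\rho_0}2\operatorname{Re}\iint(Vf)(x-y)\,[z\bar\varphi]\,[\varphi]\\&\ge g\rho_0^2\int zs-C\eta\|\nabla\varphi\|_2^2.\end{aligned}$$

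Wherever $s>z$ we have $z\ge M$, and hence $g\rho_0z\ge\mu$. Therefore $s(g\rho_0z-\mu)\ge z(g\rho_0z-\mu)$ everywhere. Inserting these bounds, Theorem 8 and (21) into (23) gives
$$\mathcal F_L(\omega)\ge(1-C\epsilon)\|\nabla\varphi\|_2^2+\int_\Lambda W(z(x))\,dx .$$
Inequality (4) follows from Lemma 7 and $(z-1)^2\ge\min\{(s-1)^2,1\}$.

Step 4: If $\mathcal F_L(\omega)=\mathcal F_L(\omega_*)$, then (4) gives $\varphi=\sqrt{\rho_0}$ after a phase rotation. In that case (23) reads
$$0\ge\mathcal Q_{h,B}(\gamma,\alpha)-\min\mathcal Q_{h,B}.$$
The minimizer of $\mathcal Q_{h,B}$ is unique, so $\omega=\omega_*$. In case (b), $\omega_*$ has density $\rho$, and it is therefore also the unique canonical minimizer up to a phase. ∎

*Proof of Corollary 2.* For translation-invariant states with real even $\hat\gamma,\hat\alpha$ and $\varphi=\sqrt{\rho_0}$, the quantity $L^{-3}\mathcal F_L$ is given by (3) with sums in place of integrals.

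Extend $\hat\gamma_*$ and $\hat\alpha_*$ to functions that are constant on the cubes of side $2\pi/L$ centered at the lattice points. This preserves the density and the entropy. By (14) and the Lipschitz continuity of $\hat V$, the other terms change by $O(1/L)$. Hence $F^{\rm Bog}\le\liminf L^{-3}F_L$, and likewise in the canonical case.

Conversely, take any triple in the domain of (3). The domain is convex, $\mathsf s$ is concave, and (3) is convex in $(\gamma,\alpha)$ [14, Proposition 4.1]. So we may assume that $\gamma$ and $\alpha$ are even.

Since $\alpha\in L^1+L^2$ and $\hat V\in L^1\cap L^\infty$, cutting off large momenta changes the free energy arbitrarily little. In the canonical case we add the removed density to $\rho_0$. Averaging over the cubes then gives a state in $\mathcal D_L$ of the same density. Its entropy is no smaller, and its energy density differs by $O(1/L)$. This proves part 1.

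For part 2, let $1-w$ be the zero-energy scattering solution on $\mathbb R^3$. Thus $-\Delta w=\frac12V(1-w)$ and $g_0:=8\pi a=\int V(1-w)$. Put
$$H=p^2+\rho_0(v+\hat V-g_0),\qquad B_0=\rho_0\widehat{V(1-w)}=2\rho_0p^2\hat w .$$
Completing the square as in [7, 15], the canonical functional at $T=0$ equals
$$\frac{g_0}2\rho^2+\int\Big(H\gamma+B_0\alpha+\frac{B_0^2}{4p^2}\Big)dp+\frac12\int V\big(|\check\alpha+\rho_0w|^2+|\check\gamma|^2\big)+\frac{v-g_0}2(\rho-\rho_0)^2.\tag{24}$$

For small $\rho_0$ we have $H-|B_0|\ge c(p^2+\rho_0)$. The pointwise minimum of the first integrand is
$$\frac12\Big(\sqrt{H^2-B_0^2}-H\Big)+\frac{B_0^2}{4p^2}=O\Big(\frac{\rho_0^3}{p^2(p^2+\rho_0)}\Big).$$
Substitute $p^2=g_0\rho_0y$ and use dominated convergence. The integral of this minimum is
$$\frac{(g_0\rho_0)^{5/2}}{8\pi^2}\big(\Phi(v/g_0-1)+o(1)\big).$$
The step functions from part 1 form a minimizing sequence with $0\le\rho-\rho_0\le\rho^{13/12}$. Dropping the last two terms of (24) along this sequence gives the lower bound.

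For the upper bound, take the pointwise minimizer, which is (7) with $(H,B_0)$ and $n=0$. It satisfies
$$\gamma+|\alpha+\rho_0\hat w|\le\frac{C\rho_0^2}{p^2(p^2+\rho_0)}.$$
By continuity we can choose $\rho_0=\rho+O(\rho^{3/2})$ so that the total density is $\rho$. The last two terms of (24) are then $O(\rho^3)$.

Finally, the integrand of $\Phi(t)$ is strictly increasing in $t$, and $\Phi(0)=\sqrt{512}/15$. This gives the comparison with the Lee–Huang–Yang value. ∎

*Proof of Theorem 3.* Take $\chi$ and $k$ from Lemma 9, and fix $\mathcal E(\chi,k)<e_1<e_2<e_3$. Choose $k_L\in(2\pi/L)\mathbb Z^3$ with $k_L\to k$. For $r>0$ and large $L$, define
$$\varphi(x)^2=r\big(1+\tfrac12\cos k_L\cdot x\big),\qquad\alpha(x,y)=-\varphi(x)\chi(x-y)\varphi(y),\qquad\gamma=\alpha^2,$$
where $\varphi>0$ and $\alpha^2$ is the square of the operator $\alpha$. This triple belongs to $\mathcal D_L$.

Since $\chi=1$ on $\mathbb B$, we have $X(\varphi\otimes\varphi+\alpha)=0$. With $D$ and $X$ defined by $V$,
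$$\begin{aligned}D(\varphi^2,\rho_\gamma)+X(\varphi\otimes\varphi,\gamma)&=\iiint Q_\chi(x,y)\,\varphi(u)^2\varphi(u+x)^2\varphi(u+y)^2\,du\,dx\,dy\\&=r^3L^3\,\mathcal E(\chi,k_L).\end{aligned}$$
The remaining terms satisfy
$$\|\nabla\varphi\|_2^2\le rk^2L^3,\qquad\operatorname{Tr}(-\Delta\gamma)\le Cr^2L^3,\qquad D(\rho_\gamma)+X(\gamma)\le Cr^4L^3 .$$
For the potential $\lambda V$ and $\mu>k^2$, it follows that
$$L^{-3}F_L(0,\mu)\le-(\mu-k^2)r+\lambda e_1r^3+Cr^2+C\lambda r^4 .$$
Choosing $r^2=(\mu-k^2)/(3\lambda e_1)$ gives
$$L^{-3}F_L(0,\mu)\le-\frac{2(\mu-k^2)^{3/2}}{\sqrt{27e_1\lambda}}+\frac{C\mu^2}\lambda .$$
For all sufficiently large $\mu$ we have $(\mu-k^2)^3/e_1>\mu^3/e_2$. Comparison with Lemma 10 for $e=e_2$ proves both claims. ∎

**Remark 11.** The trial state in the last proof has density $\rho=O(\lambda^{-1/2})$, and its energy is lower than that of every translation-invariant quasi-free state of the same density. The scattering length of $\lambda V$ is at most the radius of $\mathbb B$. Symmetry breaking therefore occurs at arbitrarily small values of $\rho a^3$. In particular, the smallness condition in Theorem 1 cannot be replaced by a universal bound on $\rho a^3$. Theorem 3 concerns the quasi-free problem and makes no claim about the many-body ground state.

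**Remark 12.** Theorem 1 does not cover the immediate vicinity of the critical temperature, where (3) has a first-order transition and can have two minimizers of different densities [15]. It also does not cover high density. We expect translation invariance to hold there for fixed $V$, but the estimates of Sections 3 and 4 rely on diluteness.

## References

[1] V. Bach, S. Breteaux, T. Chen, J. Fröhlich, I. M. Sigal, The time-dependent Hartree–Fock–Bogoliubov equations for bosons, arXiv:1602.05171.

[2] N. N. Bogoliubov, On the theory of superfluidity, J. Phys. (USSR) 11 (1947), 23.

[3] B. Brietzke, S. Fournais, J. P. Solovej, A simple 2nd order lower bound to the energy of dilute Bose gases, Commun. Math. Phys. 376 (2020), 323.

[4] H. D. Cornean, J. Dereziński, P. Ziń, On the infimum of the energy-momentum spectrum of a homogeneous Bose gas, J. Math. Phys. 50 (2009), 062103.

[5] R. H. Critchley, A. Solomon, A variational approach to superfluidity, J. Stat. Phys. 14 (1976), 381.

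[6] A. Deuchert, A. Geisinger, C. Hainzl, M. Loss, Persistence of translational symmetry in the BCS model with radial pair interaction, Ann. Henri Poincaré 19 (2018), 1507.

[7] L. Erdős, B. Schlein, H.-T. Yau, Ground-state energy of a low-density Bose gas: a second-order upper bound, Phys. Rev. A 78 (2008), 053627.

[8] S. Fournais, J. P. Solovej, The energy of dilute Bose gases, Ann. of Math. 192 (2020), 893.

[9] R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, Microscopic derivation of Ginzburg–Landau theory, J. Amer. Math. Soc. 25 (2012), 667.

[10] M. Girardeau, R. Arnowitt, Theory of many-boson systems: pair theory, Phys. Rev. 113 (1959), 755.

[11] C. Hainzl, M. Lewin, J. P. Solovej, The mean-field approximation in quantum electrodynamics: the no-photon case, Comm. Pure Appl. Math. 60 (2007), 546.

[12] P. T. Nam, Bogoliubov theory and bosonic atoms, arXiv:1109.2875.

[13] P. T. Nam, M. Napiórkowski, J. P. Solovej, Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations, J. Funct. Anal. 270 (2016), 4340.

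[14] M. Napiórkowski, R. Reuvers, J. P. Solovej, The Bogoliubov free energy functional I: existence of minimizers and phase diagram, Arch. Ration. Mech. Anal. 229 (2018), 1037.

[15] M. Napiórkowski, R. Reuvers, J. P. Solovej, The Bogoliubov free energy functional II: the dilute limit, Commun. Math. Phys. 360 (2018), 347.

[16] J. Oldenburg, On ground states of the Bogoliubov energy functional: a direct proof, J. Math. Phys. 62 (2021), 071902.

[17] A. W. Overhauser, Spin density waves in an electron gas, Phys. Rev. 128 (1962), 1437.

[18] D. W. Robinson, The ground state of the Bose gas, Commun. Math. Phys. 1 (1965), 159.

[19] H.-T. Yau, J. Yin, The second order upper bound for the ground energy of a Bose gas, J. Stat. Phys. 136 (2009), 453.
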